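\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Short proofs for two minimal Cheeger sets in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 49Q10. Secondary: 53A10}
\keywords{Cheeger problem; minimal Cheeger set; divergence theorem; porous set}

\begin{document}

\begin{abstract}
Leonardi and Saracco found two irregular subsets of the unit disk that are
their own unique Cheeger sets: one has a fat Cantor set in its boundary, the
other has infinitely many holes accumulating at the unit circle. We give short
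proofs of both theorems, based on the divergence theorem for the position
vector and one application of the Cauchy--Schwarz inequality. The proofs work
under weaker hypotheses. In particular, the radius of a hole may be of the
order of the power $3/2$, rather than the cube, of its distance from the
circle, and this exponent is optimal.
\end{abstract}

\maketitle

\section*{Introduction}

The Cheeger constant of a bounded open set $\Omega\subset\R^2$ is the number
\[
h(\Omega)=\inf\big\{P(A)/|A| \,:\ A\subset\Omega,\ |A|>0\big\},
\]
where $P$ stands for perimeter and $|\cdot|$ for area. It is named after the
eigenvalue estimate in \cite{Cheeger}. The minimizers are the \emph{Cheeger
sets} of $\Omega$, and $\Omega$ is called a \emph{minimal Cheeger set} if, up
to null sets, the only minimizer is $\Omega$. This property is important in
capillarity. On sufficiently regular domains it characterizes the solvability
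of the constant mean curvature equation for graphs with curvature
$P(\Omega)/|\Omega|$, by results of Giusti \cite{Giusti} that were extended to
weakly regular domains in \cite{LSpmc}.

Criteria for minimality are available for convex sets \cite{KLR} and for
certain Jordan domains \cite{LNS,Saracco}. They do not apply to the two
multiply connected examples that Leonardi and Saracco built in \cite{LS} to
test the theory of \cite{LSpmc}. The first example is a disk deprived of a thin
compact set that contains a fat Cantor set; it shows that a minimal Cheeger set
may have $P(\Omega)<\H^1(\de\Omega)$. The second is a disk deprived of a
sequence of disks. It satisfies $P(\Omega)=\H^1(\de\Omega)$, although its
boundary fails to be locally a graph along a whole arc. The main results of
\cite{LS}, Theorems 2.4 and 3.2 there, state that both sets are minimal. The
first is proved through symmetry and connectedness of the smallest Cheeger set,
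followed by a case analysis. The second takes six lemmas, including a density
estimate and several estimates of angles, and then the construction of a
competitor. We know of no other proofs.

Here we derive both theorems from the identity
\[
P(A)-2|A|=\int_{\de^*A}(1-x\cdot\nu_A)\,d\H^1,
\]
whose integrand is nonnegative when $A$ lies in the unit disk. This quantity is
no larger for a Cheeger set $E$ of $\Omega$ than for $\Omega$ itself. On the
other hand, an arc of $\de E\cap\Omega$ running from distance $\delta$ to
distance $\delta/3$ from the unit circle contributes at least
$\delta^{3/2}/2$ to it (Lemma \ref{lem:key}). In the first example this
confines all such arcs to a small disk, where a touching argument excludes them
(Section \ref{sec:cantor}). In the second, one arc would contribute more than
all the holes that it could help to avoid (Section \ref{sec:porous}). Our
statements contain those of \cite{LS}. We allow a Cantor set of half-width
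$\e\le1/12$ instead of $\e<1/24$, and holes of radius $r_j\le\e_j^{3/2}/50$ at
distance $\e_j$ from the circle instead of $r_j\le2^{-18}\e_j^3$. The exponent
$3/2$ cannot be lowered (Remark \ref{rem:sharp}).

No result of \cite{LS} is used. The only input on Cheeger sets is Proposition
\ref{prop:known}, a list of classical facts about general planar domains on
which \cite{LS} also relies. Several ideas, however, have earlier sources.
Bounding Cheeger constants by means of vector fields is a standard method, see
\cite{KP,Strang}. Reading the error term in the divergence theorem as a
weighted length of the boundary is an idea familiar from the quantitative
isoperimetric inequality \cite{FMP}. From \cite{LS} we keep, in the first
example, the confinement of short arcs to a small disk and the comparison with
unit circles, which we apply in the manner of the rolling ball lemma
\cite[Lemma 2.12]{LP}. In the second example we keep the idea of looking at the
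arc closest to the origin, along which the distance from the circle must drop
by a definite factor.

\section{Preliminaries}\label{sec:prelim}

We write $B_r(x)$ for the open disk with center $x$ and radius $r$, and
$B_r=B_r(0)$. For a set $A$ of finite perimeter, $\de^*A$ is the reduced
boundary and $\nu_A$ the outer unit normal. Recall from \cite{Maggi} that
$P(A)=\H^1(\de^*A)$, that $A$ has density $1/2$ at the points of $\de^*A$, and
that the divergence theorem holds on $A$ with boundary $\de^*A$. The following
facts can be found in \cite[Proposition 2.5 and Lemma 2.11]{LP}.

\begin{prop}\label{prop:known}
Let $\Omega\subset\R^2$ be a nonempty bounded open set of finite perimeter, and
put $h=h(\Omega)$, $\rho=1/h$. Then $\Omega$ has a Cheeger set. After a
modification on a null set, every Cheeger set $E$ and its \emph{free boundary}
$\Sigma=\de E\cap\Omega$ have these properties:
\begin{itemize}
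\item[(i)] near each point of $\Sigma$, the set $E$ coincides with a disk of
radius $\rho$;
\item[(ii)] each connected component of $\Sigma$ is an open circular arc of
length at most $\pi\rho$, with endpoints on $\de\Omega$;
\item[(iii)] such an arc is tangent to $\de\Omega$ at any endpoint near which
$\Omega$ is smooth;
\item[(iv)] $|E|\ge4\pi\rho^2$.
\end{itemize}
\end{prop}

We keep the notation $h,\rho,E,\Sigma$ throughout, and call the components of
$\Sigma$ \emph{free arcs}. A connected subset of $\Omega\setminus\Sigma$ that
meets $E$ is contained in $E$. In particular, to prove that a connected
$\Omega$ is a minimal Cheeger set it suffices to show that $\Sigma=\emptyset$
for every $E$.

\begin{lem}\label{lem:short}
A closed disk $Q$ of radius less than $\rho$ that contains both endpoints of a
free arc $\Gamma$ contains $\Gamma$.
\end{lem}

\begin{proof}
The circle carrying $\Gamma$ meets $Q$ in an arc of diameter less than $2\rho$,
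hence shorter than a half-circle. This arc contains the endpoints of $\Gamma$,
and therefore the shorter of the two arcs joining them, which is $\Gamma$ by
Proposition \ref{prop:known}(ii).
\end{proof}

For $x\in\overline{B_1}$ let $d(x)=1-|x|$. For $A\subset B_1$ of finite
perimeter let $w_A(x)=1-x\cdot\nu_A(x)$, so that $0\le w_A\le2$ on $\de^*A$.
The divergence theorem for the vector field $x$ gives
\begin{equation}\label{eq:Phi}
\Phi(A):=P(A)-2|A|=\int_{\de^*A}w_A\,d\H^1\ge0 .
\end{equation}

\begin{lem}\label{lem:key}
If $\Omega\subset B_1$, then $h\ge2$ and
\begin{equation}\label{eq:upper}
\Phi(E)=(h-2)|E|\le\Phi(\Omega).
\end{equation}
Moreover, for every free arc $\Gamma$ and all $p,q\in\overline\Gamma$,
\begin{equation}\label{eq:lower}
\int_\Gamma w_E\,d\H^1\ge\frac23\,\big|d(p)^{3/2}-d(q)^{3/2}\big| .
\end{equation}
\end{lem}

\begin{proof}
The equality in \eqref{eq:upper} says that $P(E)=h|E|$, and together with
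\eqref{eq:Phi} it gives $h\ge2$. Hence
$(h-2)|E|\le(h-2)|\Omega|\le P(\Omega)-2|\Omega|$.

Parametrize $\Gamma$ by arc length and let $s=|x|$. At a point $x\ne0$ of
$\Gamma$, let $\theta\in[0,\pi]$ be the angle between $x$ and $\nu_E$. Then
$x\cdot\nu_E=s\cos\theta$ and $|s'|=\sin\theta$. By the Cauchy--Schwarz
inequality, $s\cos\theta+\sqrt{1-s^2}\,\sin\theta\le1$. Thus
\[
w_E\ge\sqrt{1-s^2}\,|s'|\ge\sqrt{1-s}\,|s'|
=\tfrac23\,\big|\big((1-s)^{3/2}\big)'\big| ,
\]
and \eqref{eq:lower} follows by integration.
\end{proof}

\section{The disk with a Cantor-type obstacle}\label{sec:cantor}

Let $0<\e\le1/12$ and let $C\subset[-\e,\e]$ be any compact set containing
$\pm\e$. Define
\begin{gather*}
f(t)=1-\sqrt{1-\dist(t,C)^2},\qquad
K=\{(t,y)\,:\ |t|\le\e,\ |y|\le f(t)\},\\
\Omega_\e=B_1\setminus K .
\end{gather*}
Over each gap of $C$, the set $K$ is bounded by four arcs of unit circles. The
first example of \cite{LS} is obtained when $\e<1/24$ and $C$ is a particular
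Cantor set of positive length.

Since $f(t)\le\dist(t,C)\le\e-|t|$, we have $K\subset\overline{B_\e}$. The open
set $\Omega_\e$ is connected, as each of its points is joined inside it to the
annulus $R=B_1\setminus\overline{B_\e}$ by a vertical segment. Since $f$ is
Lipschitz, $\H^1(\de\Omega_\e)$ and $P(\Omega_\e)$ are finite. Finally,
\begin{equation}\label{eq:cover}
\text{the disks $B_1(z)$, $z\in C\times\{-1,1\}$, avoid $K$ and cover
$\overline{B_\e}\setminus K$.}
\end{equation}
Indeed, for $|t|\le\e$ and $|y|<1$, the point $(t,y)$ lies in one of the two
disks $B_1((c,\pm1))$ exactly when $|y|>1-\sqrt{1-(t-c)^2}$, and the minimum of
the right-hand side over $c\in C$ is $f(t)$.

\begin{prop}
If $\H^1(C)>0$, then $P(\Omega_\e)<\H^1(\de\Omega_\e)$.
\end{prop}

\begin{proof}
For $c\in C$, the two disks $B_1((c,\pm1))$ touch at $(c,0)\in K$ and avoid
$K$. So $\Omega_\e$ has density $1$ at $(c,0)$, and
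$C\times\{0\}\subset\de\Omega_\e\setminus\de^*\Omega_\e$.
\end{proof}

\begin{thm}\label{thm:cantor}
For all $\e$ and $C$ as above, $\Omega_\e$ is a minimal Cheeger set.
\end{thm}

\begin{proof}
Let $E$ be a Cheeger set of $\Omega_\e$. We have
$2\le h\le P(R)/|R|=2/(1-\e)$, and in particular $\e<\rho\le1/2$.

\emph{Step 1: $\Sigma\subset\overline{B_\e}$ and $R\subset E$.} If a free arc
joined $K$ to $\de B_1$, Lemma \ref{lem:key} would give
\[
\frac7{12}\le\frac23-\e\le\frac23(1-\e)^{3/2}\le\Phi(E)=(h-2)|E|
\le\frac{2\pi\e}{1-\e}\le\frac{2\pi}{11},
\]
which is false because $24\pi<77$. Nor can a free arc have both endpoints on
$\de B_1$: its circle would be tangent to $\de B_1$ at two distinct points, by
Proposition \ref{prop:known}(ii)--(iii). Hence every free arc has both
endpoints in $K$, and Lemma \ref{lem:short} yields
$\Sigma\subset\overline{B_\e}$. As $|E|\ge4\pi\rho^2>|B_\e|$, the set $E$ meets
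$R$, and therefore contains it.

\emph{Step 2: $\Sigma=\emptyset$.} Otherwise, by \eqref{eq:cover}, there is a
point $z$ with $|z|\ge1$ such that $B_1(z)$ avoids $K$ and meets $\Sigma$. Let
$q$ be a point of $\overline\Sigma$ nearest to $z$, and let $s=|q-z|$. Then
$1-\e\le s<1$. Thus $q\in\overline{B_\e}\setminus K\subset\Omega_\e$, and so
$q\in\Sigma$. The convex set $B_s(z)\cap B_1$ lies in
$\Omega_\e\setminus\Sigma$, and it meets $R$ because the segment from $q$ to
$z$ does. Hence it is contained in $E$. So at $q$ the set $E$ is touched from
inside by a disk of radius $s>1/2\ge\rho$, contrary to Proposition
\ref{prop:known}(i).
\end{proof}

\section{The disk with holes accumulating at its boundary}\label{sec:porous}

Let $H_j=\overline{B_{r_j}(x_j)}$, $j\ge1$, be closed disks with
$|x_j|=1-\e_j$, where the positive numbers $\e_j,r_j$ satisfy
\begin{equation}\label{eq:hyp}
\e_1\le\frac14,\qquad \e_{j+1}\le\frac3{10}\,\e_j,\qquad
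r_j\le\frac{\e_j^{3/2}}{50}.
\end{equation}
We call these disks \emph{holes} and set
\[
\Omega_0=B_1\setminus\bigcup_{j\ge1}H_j .
\]
The second example of \cite{LS} is a special case, once its holes are numbered
consecutively. There $\e_1<1/4$, $\e_{j+1}\le\frac3{10}\e_j$ and
$r_j\le2^{-18}\e_j^3$, and the centers have the polar angles
$\frac{\pi m}{2(n+1)}$, $1\le m\le n$, with $(n,m)$ in lexicographic order. The
holes then accumulate at every point of a quarter of $\de B_1$, so that
$\de\Omega_0$ is not locally a graph at those points. The angles play no role
in our argument.

We record two consequences of \eqref{eq:hyp}. First, $r_j\le\e_j/100$, so
$0.99\,\e_j\le d\le1.01\,\e_j$ on $H_j$. Since $1.01\cdot0.3<0.99/3$,
\begin{equation}\label{eq:third}
d(y)\le d(x)/3\qquad\text{if }x\in H_j,\ y\in H_k,\ k>j .
\end{equation}
Thus the holes are pairwise disjoint, lie in $B_1\setminus B_{2/3}$, and
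accumulate only on $\de B_1$. It follows that $\Omega_0$ is open, with boundary
$\de B_1\cup\bigcup_j\de H_j$. Moreover $\Omega_0\cap B_t$ is connected for
$0<t\le1$. Indeed, a segment joining two of its points meets finitely many
holes, and each of them can be bypassed within $B_t$ along a slightly larger
concentric circle, because a circle meets $B_t$ in a connected set.

Second, for $t>0$ let $J(t)$ be the set of indices $j$ such that $H_j$ meets
$\{d\le t\}$. Its first element $k$ satisfies $\e_k\le t/0.99$. Since
$(3/10)^{3/2}<1/6$, summing a geometric series gives
\begin{equation}\label{eq:tail}
\sum_{j\in J(t)}r_j\le\frac1{50}\cdot\frac65\,\e_k^{3/2}\le\frac{t^{3/2}}{40}.
\end{equation}

\begin{prop}\label{prop:reduced}
The set $\Omega_0$ has finite perimeter and $\de^*\Omega_0=\de\Omega_0$, with
$\nu_{\Omega_0}(x)=x$ on $\de B_1$. In particular
$P(\Omega_0)=\H^1(\de\Omega_0)$.
\end{prop}

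\begin{proof}
We have $D\chi_{\Omega_0}=D\chi_{B_1}-\sum_jD\chi_{H_j}$, a series of measures
with finite total mass by \eqref{eq:tail}. Near $\de H_j$ the set $\Omega_0$ is
smooth. If $x\in\de B_1$, then by \eqref{eq:tail} the holes contribute mass
$O(t^{3/2})$ to $B_t(x)$, while $\de B_1$ contributes $2t+o(t)$. Hence the
ratio $D\chi_{\Omega_0}(B_t(x))/|D\chi_{\Omega_0}|(B_t(x))$ has the same limit
$-x$, as $t\to0$, as the corresponding ratio for $B_1$.
\end{proof}

\begin{thm}\label{thm:porous}
If \eqref{eq:hyp} holds, then $\Omega_0$ is a minimal Cheeger set.
\end{thm}

\begin{proof}
Let $E$ be a Cheeger set of $\Omega_0$. Since $B_{2/3}\subset\Omega_0$, we have
$h\le3$, whence $\rho\ge1/3$ and $|E|\ge4\pi/9$. Suppose that
$\Sigma\ne\emptyset$ and let $\delta=\sup_\Sigma d>0$. We estimate
$\int_\Sigma w_E\,d\H^1$ from both sides.

\emph{Step 1: the lower bound.} Let $p\in\Sigma$, and let $a,b$ be the
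endpoints of the free arc through $p$, with $d(b)\le d(a)$. By Lemma
\ref{lem:short}, they do not belong to the same hole. So either $b\in\de B_1$,
or $a$ and $b$ belong to different holes and \eqref{eq:third} applies. In both
cases $d(b)\le d(a)/3\le\delta/3$. Applying \eqref{eq:lower} to $p$ and $b$,
and taking the supremum over $p$, we obtain
\begin{equation}\label{eq:cost}
\int_\Sigma w_E\,d\H^1\ge\frac23\big(1-3^{-3/2}\big)\delta^{3/2}
>\frac12\,\delta^{3/2}.
\end{equation}

\emph{Step 2: the upper bound.} We claim that $E$ coincides with $\Omega_0$
near every hole $H_j$ with $j\notin J(\delta)$. Such a hole lies in
$B_{1-\delta}$, so $\delta<\e_j\le1/4$ and
\[
|B_1\setminus B_{1-\delta}|\le\frac{7\pi}{16}<\frac{4\pi}9\le|E| .
\]
Thus $E$ meets the connected set $\Omega_0\cap B_{1-\delta}$. This set is
disjoint from $\Sigma$ by the definition of $\delta$, so it is contained in
$E$, and the claim follows.

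Now write both sides of the inequality $\Phi(E)\le\Phi(\Omega_0)$ as boundary
integrals, using \eqref{eq:Phi}. By the claim, the circles $\de H_j$ with
$j\notin J(\delta)$ contribute equally to the two sides. Since $w_E\ge0$, while
$w_{\Omega_0}=0$ on $\de B_1$ and $w_{\Omega_0}\le2$ elsewhere, we are left
with
\[
\int_\Sigma w_E\,d\H^1\le\sum_{j\in J(\delta)}\int_{\de H_j}w_{\Omega_0}\,d\H^1
\le4\pi\sum_{j\in J(\delta)}r_j\le\frac{\pi}{10}\,\delta^{3/2},
\]
where the last step is \eqref{eq:tail}. This contradicts \eqref{eq:cost}. Hence
$\Sigma=\emptyset$ and $E=\Omega_0$.
\end{proof}

Every tail of the sequence of holes again satisfies \eqref{eq:hyp}. So the
theorem also covers the domains obtained in \cite{LS} by filling the holes one
after another.

\begin{rem}\label{rem:sharp}
The last condition in \eqref{eq:hyp} is necessary, up to the value of the
constant. Assume only that the holes are pairwise disjoint, lie in
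$B_1\setminus B_{2/3}$ and accumulate only on $\de B_1$, and that $\Omega_0$ is
a Cheeger set of itself. Fix $j$, let $t=\e_j+r_j\le2\e_j$, and consider the
half-plane $\Pi=\{x: x\cdot x_j/|x_j|<1-t\}$, which is disjoint from $H_j$.
Intersecting a bounded set with a half-plane does not increase its perimeter,
so
\[
h\,|\Omega_0\cap\Pi|\le P(\Omega_0\cap\Pi)\le P(\Omega_0\cup H_j)
=h\,|\Omega_0|-2\pi r_j .
\]
The cap $B_1\setminus\Pi$ has height $t$ and width at most $2\sqrt{2t}$, hence
area at most $(2t)^{3/2}\le8\e_j^{3/2}$. As $h\le3$, we get
$2\pi r_j\le24\,\e_j^{3/2}$, and therefore $r_j<4\,\e_j^{3/2}$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Cheeger}
J.~Cheeger, \emph{A lower bound for the smallest eigenvalue of the Laplacian},
in: Problems in Analysis, Princeton Univ. Press, 1970, 195--199.

\bibitem{FMP}
A.~Figalli, F.~Maggi and A.~Pratelli, \emph{A mass transportation approach to
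quantitative isoperimetric inequalities}, Invent. Math. \textbf{182} (2010),
167--211.

\bibitem{Giusti}
E.~Giusti, \emph{On the equation of surfaces of prescribed mean curvature.
Existence and uniqueness without boundary conditions}, Invent. Math.
\textbf{46} (1978), 111--137.

\bibitem{KLR}
B.~Kawohl and T.~Lachand-Robert, \emph{Characterization of Cheeger sets for
convex subsets of the plane}, Pacific J. Math. \textbf{225} (2006), 103--118.

\bibitem{KP}
D.~Krej\v{c}i\v{r}\'{\i}k and A.~Pratelli, \emph{The Cheeger constant of curved
strips}, Pacific J. Math. \textbf{254} (2011), 309--333.

\bibitem{LNS}
G.~P.~Leonardi, R.~Neumayer and G.~Saracco, \emph{The Cheeger constant of a
Jordan domain without necks}, Calc. Var. Partial Differential Equations
\textbf{56} (2017), Art.~164.

\bibitem{LP}
G.~P.~Leonardi and A.~Pratelli, \emph{On the Cheeger sets in strips and
non-convex domains}, Calc. Var. Partial Differential Equations \textbf{55}
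(2016), Art.~15; arXiv:1409.1376.

\bibitem{LSpmc}
G.~P.~Leonardi and G.~Saracco, \emph{The prescribed mean curvature equation in
weakly regular domains}, NoDEA Nonlinear Differential Equations Appl.
\textbf{25} (2018), Art.~9.

\bibitem{LS}
G.~P.~Leonardi and G.~Saracco, \emph{Two examples of minimal Cheeger sets in
the plane}, Ann. Mat. Pura Appl. \textbf{197} (2018), 1511--1531. Theorem
numbers refer to arXiv:1709.00851.

\bibitem{Maggi}
F.~Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems},
Cambridge Univ. Press, 2012.

\bibitem{Saracco}
G.~Saracco, \emph{A sufficient criterion to determine planar self-Cheeger
sets}, J. Convex Anal. \textbf{28} (2021); arXiv:1906.12101.

\bibitem{Strang}
G.~Strang, \emph{Maximum flows and minimum cuts in the plane}, J. Global Optim.
\textbf{47} (2010), 527--535.

\end{thebibliography}

\end{document}
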